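\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{COST}}
\newcommand{\WFA}{\mathrm{WFA}}

\title{A Short Proof for Online 3-Taxi on General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the hard $k$-taxi problem, an online algorithm dispatches $k$ taxis to passengers in a metric space and pays for the distance driven empty. Coester and Poon proved that three taxis admit a deterministic $O(1)$-competitive algorithm on every metric space. Coester, Huang and Poon have since handled every $k$ by derandomizing a randomized algorithm, which gives ratio $6561$ for $k=3$.

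We give a short, direct proof for three taxis: the generalized work function algorithm is $49$-competitive. The analysis needs one alternating path and the triangle inequality.
\end{abstract}

\section{Introduction}

In the $k$-taxi problem of Fiat, Rabani and Ravid~\cite{FRR90}, passengers appear one at a time in a metric space, each asking for a ride from one point to another. An online algorithm must assign one of its $k$ taxis to each passenger before it sees the next. When all rides have length zero, this is the $k$-server problem.

If all travel is charged, the problem is called \emph{easy} and has the same competitive ratio as $k$-server. We study the \emph{hard} version, in which a taxi travels for free while it carries a passenger. Here deterministic algorithms have ratio $\Omega(2^k)$, and the optimal ratio for two taxis is $9$. These three facts are due to Coester and Koutsoupias~\cite{CK19}.

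We know of two proofs that three taxis admit a constant ratio on general metrics. The first is by Coester and Poon~\cite{CP26}. They add virtual tripods to the space and move taxis continuously along them, at speeds governed by two stored intervals. Their analysis follows a distorted matching and a second potential through four phases of each request. The second proof, by Coester, Huang and Poon~\cite{CHP26}, works for every $k$. They analyze a randomized algorithm that maintains a ranking of the taxis, by relating the optimal partial matchings of the different prefixes of this ranking. The resulting ratio of $9^{k-1}$ holds against adaptive online adversaries, so the derandomization of Ben-David et al.~\cite{BBKTW94} yields a deterministic ratio of $81^{k-1}$.

We show that for three taxis a standard algorithm suffices, and that it has a short analysis.

\begin{theorem}\label{thm:main}
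On every metric space, the hard $3$-taxi problem has a deterministic online algorithm whose cost on every request sequence is at most $49$ times the optimal offline cost.
\end{theorem}

The algorithm compares three numbers and moves one taxi. Its analysis has a single potential, whose increase is checked in two cases. There are no virtual points, continuous movements, random choices or derandomization, and we prove every result that we use. The ratio also improves on the $6561$ of~\cite{CHP26}, although our argument, unlike theirs, does not cover $k>3$.

\subsection*{Additional Related Work}

Other $k$-taxi algorithms have guarantees on trees, or guarantees that depend on the size or aspect ratio of the space~\cite{CK19,BBCS21,BCN23,GKP24,Lal26}.

The generalized work function algorithm and its analysis through an extended cost go back to Chrobak and Larmore~\cite{CL92}. Burley~\cite{Bur96} applied them to layered graph traversal. Lemma~\ref{lem:exchange} is the quasiconvexity property of Koutsoupias and Papadimitriou~\cite{KP95}, with the usual alternating-path proof carried over from servers to taxis. The closest precedent for our potential is the work of Sitters and Stougie~\cite{SS06} and Sitters~\cite{Sit14} on the generalized $2$-server problem. Their potentials also minimize over three configurations, and Sitters pays for the extended cost when one of the three is redundant. The distinction between active and passive taxis, and the use of matching distances because they are unaffected by a shared ride, appear in~\cite{CK19,CP26}. Our contribution is the function $D$ in~\eqref{eq:D}, which makes this method work for three taxis.

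\section{Preliminaries}

Let $(S,d)$ be a metric space. As in~\cite{CP26}, we abbreviate $d(x,y)$ to $xy$. A \emph{pair} is a multiset of two points. The distance between two pairs is the cost of the cheaper matching between them,
\[
d(\{a,b\},\{a',b'\})=\min(aa'+bb',\ ab'+ba').
\]
By the triangle inequality, a shared point cancels:
\begin{equation}\label{eq:cancel}
d(\{p,a\},\{p,b\})=ab.
\end{equation}

The input consists of three initial taxi locations and requests $(r_1,s_1),\dots,(r_T,s_T)$. To serve request $t$, a taxi drives to $r_t$, paying the distance, and is then carried to $s_t$ for free. Postponing a taxi's empty movements until its next pick-up never increases the cost, so we only consider schedules that move one taxi per request. We write $\cost_t$ for the online cost of request $t$, $\cost$ for the total online cost, and $\OPT$ for the least cost of any schedule from the same initial locations.

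\paragraph{Active and passive taxis.} After request $t$, the taxi that served it is \emph{active} and the other two are \emph{passive}. In every schedule, the active taxi is then at $s_t$. At time $0$ we declare one fixed taxi active, call its location $s_0$, and let $P_0$ be the pair of the other two locations.

\paragraph{Work functions.} For a pair $X$, let $w_t(X)$ be the least cost of serving the first $t$ requests and then driving the two passive taxis to $X$. We write $w_t(a,b)$ for $w_t(\{a,b\})$. Then $w_0(X)=d(P_0,X)$ and $\OPT=\min_X w_T(X)$.

Whenever a request $t\ge1$ is fixed, we use the shorthand
\[
w=w_{t-1},\qquad r=r_t,\qquad s=s_{t-1}.
\]
Thus $s$ is the \emph{previous} drop-off point, where the active taxi is waiting. We have
\begin{equation}\label{eq:rec}
w_t(a,b)=\min\bigl\{\,w(a,b)+rs,\ \ w(r,a)+sb,\ \ w(r,b)+sa\,\bigr\}.
\end{equation}
In the first term, the active taxi serves the request. In the other two, a passive taxi serves it, and the taxi at $s$ becomes passive and drives to $b$ or to $a$.

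\begin{lemma}[Quasiconvexity]\label{lem:exchange}
For all $t\ge0$ and all points $x,y,p,a$,
\[
w_t(x,y)+w_t(p,a)\ \ge\ \min\bigl\{w_t(p,y)+w_t(x,a),\ \ w_t(p,x)+w_t(y,a)\bigr\}.
\]
\end{lemma}

\begin{proof}
Form a bipartite graph with the two points of $P_0$ and $s_0,\dots,s_{t-1}$ on the left, and with $r_1,\dots,r_t$ and the two points of $X$ on the right. Coinciding points count as different vertices. Include all edges, weighted by distance, except those from $s_i$ to $r_j$ with $j\le i$. A perfect matching specifies where each free taxi drives next, so $w_t(X)$ is the least weight of a perfect matching.

Overlay optimal matchings $M$ for $\{x,y\}$ and $M'$ for $\{p,a\}$. The four right vertices $x,y,p,a$ have degree one, and all other vertices have degree two. The alternating path from $p$ starts with an edge of $M'$ and ends on the right, so its last edge is in $M$. It therefore ends at $x$ or $y$, say at $x$. Exchanging $M$ and $M'$ along the path gives matchings for $\{p,y\}$ and $\{x,a\}$ with the same total weight.
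\end{proof}

\section{The Work Function Algorithm for 3-Taxi on General Metrics}

\subsection{Overview}

The algorithm weighs the price of a pick-up against the offline cost of the position that it leaves behind. We charge each request an \emph{extended cost} and show that a potential rises by at least half of this charge. The potential depends only on the work function. It starts at a nonnegative value and ends at no more than $28\cdot\OPT$.

\subsection{Intuition}

Think of the potential as the total cost of a few offline schedules, less a reward for ending far from each other. If one of these schedules serves the request with its active taxi, it pays $rs$. The extended cost is $O(rs)$, so this case is easy.

Otherwise every schedule brings a passive taxi to $r$. We then want to show that the potential was smaller before the request, by sending one of these taxis to the location $z$ of an online taxi instead. Quasiconvexity makes this change cheap enough, provided that the reward grows by $rz$. With only two schedules, ending at $\{r,a\}$ and $\{r,b\}$, the change might bring them closer together. We therefore use three, weighted so that the third can be taken to be a copy of the first whenever all three share a point. We make the change in the copy. An extra reward, which measures how far the three are from sharing a point, covers any loss.

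\subsection{Algorithm Description}

The algorithm $\WFA$ is the generalized work function algorithm with weight $7$. Let $P_t$ be the pair of locations of its passive taxis after request $t$.

\begin{quote}
\textbf{Algorithm $\WFA$.} Serve request $t$ with a taxi that minimizes $\cost_t+7w_t(P_t)$. Here $\cost_t$ is that taxi's distance to $r_t$, and $P_t$ is the pair of locations of the other two taxis. Break ties by any fixed rule.
\end{quote}

The \emph{extended cost} of request $t$ is
\[
\nabla_t=\max\bigl\{0,\ \cost_t+7w_t(P_t)-7w_{t-1}(P_{t-1})\bigr\}.
\]
The analysis uses the algorithm's rule only through the following claim.

\begin{claim}\label{cl:alg}
For every request $t$:
\begin{enumerate}[(i)]
\item $\nabla_t\le 8\cdot rs$.
\item For every point $a$ there is a point $z$ with $7w(z,a)\le 7w(r,a)+rz-\nabla_t$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\nabla_t=0$, both parts hold, with $z=r$. So let $\nabla_t>0$ and $P_{t-1}=\{x,y\}$. Serving with the active taxi would cost $rs$ and leave the pair $\{x,y\}$. Since $w_t(x,y)\le w(x,y)+rs$ by~\eqref{eq:rec}, this gives~(i).

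For (ii), Lemma~\ref{lem:exchange} lets us name $x$ and $y$ so that $w(r,y)-w(x,y)\le w(r,a)-w(x,a)$. Serving with the taxi at $x$ would cost $rx$ and leave the pair $\{s,y\}$, and $w_t(s,y)\le w(r,y)$ by~\eqref{eq:rec}. Hence
\[
\nabla_t\ \le\ rx+7w(r,y)-7w(x,y)\ \le\ rx+7w(r,a)-7w(x,a),
\]
and we take $z=x$.
\end{proof}

\subsection{Analysis}

We will construct a potential $\Phi_t$ satisfying
\begin{equation}\label{eq:goal}
\Phi_0\ge0,\qquad \Phi_T\le 28\cdot\OPT,\qquad \Phi_t\ge\Phi_{t-1}+\tfrac12\nabla_t\quad(1\le t\le T).
\end{equation}

For pairs $X,Y,Z$, let $\tau(X,Y,Z)$ be the least perimeter $xy+yz+zx$ of a triangle with corners $x\in X$, $y\in Y$ and $z\in Z$. Define
\begin{align}
D(X,Y,Z)&=d(X,Y)+d(Y,Z)+\tau(X,Y,Z),\label{eq:D}\\
F_t(X,Y,Z)&=7\bigl(w_t(X)+2w_t(Y)+w_t(Z)\bigr)-D(X,Y,Z),\notag\\
\Phi_t&=\inf_{X,Y,Z}F_t(X,Y,Z).\notag
\end{align}
We need three properties of the reward $D$.

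\begin{lemma}\label{lem:D}\leavevmode
\begin{enumerate}[(a)]
\item Fix points $p,q$, and replace one copy of $p$ by $q$ in some of the pairs $X,Y,Z$. Then $D$ changes by at most $4\cdot pq$ in absolute value. If $Y$ and at least one other pair are altered, it changes by at most $3\cdot pq$.
\item $D(\{p,a\},\{p,b\},\{p,c\})=ab+bc$ for all points $p,a,b,c$.
\item $D(\{r,a\},\{r,b\},\{z,a\})\ge 2\cdot ab+rz$ for all points $r,a,b,z$ with $ra\ge rb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A side of a triangle changes length only if exactly one of its ends moves, and then by at most $pq$. A triangle has at most two such sides, so $\tau$ changes by at most $2\cdot pq$. Each of $d(X,Y)$ and $d(Y,Z)$ changes by at most $pq$ if one of its arguments is altered. By~\eqref{eq:cancel}, it does not change if both are.

(b) Here $\tau=0$, and~\eqref{eq:cancel} gives the other two terms.

(c) The first term of $D$ is $ab$ and the second is $\min(ab+rz,\ ra+bz)$. It thus suffices to show that
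\begin{equation}\label{eq:tau}
ab+rz\le ra+bz+\tau.
\end{equation}
Consider a triangle in the definition of $\tau$. If its first corner is $r$, the side to its third corner has length $rz$ or $ra$. If its first corner is $a$, the side to its second corner has length $ra$ or $ab$. A perimeter is at least twice any side, so $\tau\ge2\min(rz,ab,ra)$. Now~\eqref{eq:tau} follows from the three estimates
\begin{alignat*}{2}
ab+rz&\le (ra+rz+bz)+rz&&=ra+bz+2\cdot rz,\\
ab+rz&\le ab+(ra+ab+bz)&&=ra+bz+2\cdot ab,\\
ab+rz&\le (ra+rb)+(rb+bz)&&\le ra+bz+2\cdot ra,
\end{alignat*}
the last of which uses $rb\le ra$.
\end{proof}

\subsubsection{Initial and Final Potential}

By Lemma~\ref{lem:D}(b), $D(X,X,X)=0$ for every pair $X$. Hence $\Phi_T\le\min_X 28w_T(X)=28\cdot\OPT$.

Next, turn $(P_0,P_0,P_0)$ into any given $(X,Y,Z)$ by moving one point at a time along optimal matchings. Lemma~\ref{lem:D}(a) gives $D(X,Y,Z)\le4\bigl(w_0(X)+w_0(Y)+w_0(Z)\bigr)$. Hence $\Phi_0\ge0$.

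\subsubsection{Serving a Request}

\begin{lemma}\label{lem:step}
For every request $t$, we have $\Phi_t\ge\Phi_{t-1}+\frac12\nabla_t$.
\end{lemma}

\begin{proof}
Fix pairs $X,Y,Z$. We must show that $F_t(X,Y,Z)\ge\Phi_{t-1}+\frac12\nabla_t$. For each $V$ among the three pairs, choose a term of~\eqref{eq:rec} that attains $w_t(V)$.
\begin{itemize}
\item If it is the first term, then $w_t(V)=w(V)+rs$. Call $V$ \emph{paying}, and set $V^r=V^s=V$.
\item Otherwise we can write $V=\{u,v\}$ with $w_t(V)=w(r,u)+sv$. Set $V^r=\{r,u\}$ and $V^s=\{s,u\}$.
\end{itemize}
Let $m$ be the number of paying pairs, with $Y$ counted twice. For a pair that is not paying, the distance $sv$ enters $F_t$ through $w_t(V)$ with coefficient at least $7$. Replacing $V$ by $V^s$ changes $D$ by at most $4\cdot sv$, by Lemma~\ref{lem:D}(a). Making these replacements one at a time, we obtain
\begin{equation}\label{eq:main}
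F_t(X,Y,Z)\ \ge\ 7\bigl(w(X^r)+2w(Y^r)+w(Z^r)\bigr)+7m\cdot rs-D(X^s,Y^s,Z^s).
\end{equation}

\medskip\noindent\emph{Case 1: $m\ge1$.}
Replace $s$ by $r$ in all the pairs that are not paying. By Lemma~\ref{lem:D}(a), this changes $D$ by at most $3m\cdot rs$. Indeed, if $m=1$ then $Y$ and one other pair are altered, and if $m\ge2$ then $4\le3m$. So~\eqref{eq:main} and Claim~\ref{cl:alg}(i) give
\[
F_t(X,Y,Z)\ \ge\ F_{t-1}(X^r,Y^r,Z^r)+4m\cdot rs\ \ge\ \Phi_{t-1}+\tfrac12\nabla_t.
\]

\medskip\noindent\emph{Case 2: $m=0$.}
Write $X^s=\{s,x\}$, $Y^s=\{s,y\}$ and $Z^s=\{s,x'\}$, and consider the symmetric function
\[
G(a,b)=7w(r,a)+7w(r,b)-ab.
\]
By Lemma~\ref{lem:D}(b), the right-hand side of~\eqref{eq:main} equals $G(x,y)+G(y,x')$. Let $G(a,b)$ be the smaller of these two terms, with its arguments ordered so that $ra\ge rb$. Then $F_t(X,Y,Z)\ge2G(a,b)$.

Let $z$ be the point that Claim~\ref{cl:alg}(ii) provides for $a$. Using Lemma~\ref{lem:D}(c) and then the claim,
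\begin{align*}
\Phi_{t-1}&\le F_{t-1}(\{r,a\},\{r,b\},\{z,a\})\\
&\le 7w(r,a)+14w(r,b)+7w(z,a)-2\cdot ab-rz\\
&\le 2G(a,b)-\nabla_t\\
&\le F_t(X,Y,Z)-\nabla_t.
\end{align*}
Since $\nabla_t\ge0$, this is enough.
\end{proof}

We have established~\eqref{eq:goal}, and Theorem~\ref{thm:main} follows in this form.

\begin{theorem}
For the hard $3$-taxi problem on any metric space, $\WFA$ satisfies $\cost\le49\cdot\OPT$.
\end{theorem}

\begin{proof}
Sum the definition of $\nabla_t$ over all requests. Since $w_0(P_0)=0$ and $w_T(P_T)\ge\OPT$, we get from~\eqref{eq:goal} that
\[
\cost+7\cdot\OPT\ \le\ \sum_{t=1}^T\nabla_t\ \le\ 2(\Phi_T-\Phi_0)\ \le\ 56\cdot\OPT.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Conclusion and $\boldsymbol{k>3}$}{Conclusion and k>3}}

The recurrence~\eqref{eq:rec}, Lemma~\ref{lem:exchange} and Claim~\ref{cl:alg} have direct analogues for any number of taxis. What is specific to two passive taxis is the reward $D$. To extend the proof, one would need a reward on several configurations of $k-1$ points with counterparts of the three properties in Lemma~\ref{lem:D}. We have not found one.

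The optimal ratio for two taxis is $9=(2^2-1)^2$, and our bound for three is $49=(2^3-1)^2$. We do not know whether $49$ is optimal. It would be interesting to know whether the generalized work function algorithm achieves $(2^k-1)^2$ for every $k$, which would improve on the $81^{k-1}$ of~\cite{CHP26}.

\end{document}
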